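\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\hfill$\Diamond$}

\title{Infinite staircases are quadratic or transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which numbers can occur in an infinite staircase of an ellipsoid embedding function, when the target is any closed rational symplectic four-manifold or any convex toric domain of finite type. We prove that the accumulation point of a staircase is either transcendental or algebraic of degree at most two. We also prove that if the symplectic class of a target with a staircase is algebraic, then after scaling it is defined over $\Q$ or a real quadratic field. When the accumulation point is irrational, the class is algebraic exactly when it is a linear combination of the canonical class and of the perfect classes whose obstructions pass through the accumulation point. In particular, all the non-principal staircases of Hirzebruch surfaces, which Magill, Pires and Weiler showed to be irrational, are transcendental.

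The proof converts the full filling at the accumulation point into infinitely many factorizations of one matrix in $\SL_2(\Z)$, to which we apply Schmidt's Subspace Theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $E(x,y)\subset\C^2$ be the \textbf{ellipsoid} $\{\pi|z_1|^2/x+\pi|z_2|^2/y<1\}$. The \textbf{ellipsoid embedding function} of a symplectic four-manifold $(X,\omega)$ is
\[
c_X(z):=\inf\{\lambda\mid E(1,z)\text{ embeds symplectically in }(X,\lambda\omega)\},\qquad z\ge1 .
\]
It has an \textbf{infinite staircase} if it has infinitely many nonsmooth points.

In this paper a \textbf{target} is a closed rational symplectic four-manifold or a convex toric domain of finite type. Its embedding function is determined by a vector of \textbf{weights} $(b;b_1,\dots,b_k)$. For a toric domain this is the negative weight expansion, and for a blowup of $\CP^2$ it lists the areas of a line and of the exceptional spheres. For $\CP^1\times\CP^1$ we use the weights of the corresponding polydisk, which has the same embedding function \cite[Theorem 1.4]{CHMP}. On $S=\CP^2\#k\overline{\CP}{}^2$ we put
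\[
\al:=bL-\sum b_iE_i,\qquad K:=-3L+\sum E_i .
\]
We call $X$ \textbf{unobstructed} if there are numbers $0<x\le y$ with
\begin{equation}\label{eq:unob}
xy=\al^2,\qquad x+y=-K\cdot\al,\qquad c_X(y/x)=1/x ,
\end{equation}
and we then write $z_0:=y/x$. Cristofaro-Gardiner, Holm, Mandini and Pires proved that a target with an infinite staircase is unobstructed, and that its nonsmooth points accumulate at $z_0$ \cite[Theorem 1.13]{CHMP}. For closed targets see also \cite[Section 1.3]{CHMP} and \cite[Section 1.2]{CGMM}. The number $z_0$ is the \textbf{accumulation point}.

The first staircase, found by McDuff and Schlenk \cite{MS} for the ball, accumulates at the fourth power of the golden ratio. The staircases with rational weights in \cite{CHMP} also accumulate at quadratic irrationals. Usher \cite{U} found staircases for polydisks with quadratic irrational weights, and analogous families for the Hirzebruch surfaces $H_b$, with weights $(1;b)$, appear in \cite{BHM,MM}. Magill, McDuff and Weiler \cite{MMW} then showed that these ``principal'' values of $b$ lie in Cantor sets, whose remaining ``non-principal'' points have staircases too. Magill, Pires and Weiler \cite{MPW} completed the classification for $H_b$. They showed that a non-principal accumulation point is neither rational nor quadratic, so that a non-principal $b$ is irrational. Staircases also exist for targets of arbitrarily large complexity \cite{CGMM}.

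This leaves open whether the prevalence of quadratic irrationals is a law or a feature of the known constructions. The results above do not rule out a staircase for $H_b$ with $b$ a cubic irrational, and one might expect numbers of higher degree to appear as the number of weights grows. We show that they never do.

\begin{thm}\label{thm:acc}
For every target with an infinite staircase, the accumulation point is either transcendental or algebraic of degree at most two.
\end{thm}

Our second result identifies the staircases whose weights are algebraic. A \textbf{perfect class} is a triple $(A;p,q)$, where $A\in H^2(S;\Z)$ and $p,q\ge0$ are coprime, such that $A-\sum w_i(p,q)e_i$ is an exceptional class in a blowup of $S$. Here $w_i(p,q)$ is the weight expansion recalled in Section \ref{ss:review}, which is zero when $pq=0$. If $X$ is unobstructed, every perfect class satisfies
\[
\al\cdot A\ \ge\ \min(xp,yq).
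\]
We call the class \textbf{binding} if equality holds. We call $X$ \textbf{principal} if $\al$ lies in the real span of $K$ and the classes $A$ of the binding perfect classes. For $H_b$ with $b\neq0,1/3$ this says that a binding class exists, as happens at an endpoint of a blocked interval. This is the reason for the name.

\begin{thm}\label{thm:alg}
Let $X$ be a target with an infinite staircase. If $z_0$ is rational, then the weights of $X$ are rational up to scale. If $z_0$ is irrational, then the following are equivalent.
\begin{itemize}
\item[\rm(i)] Up to scale, the weights of $X$ are algebraic numbers.
\item[\rm(ii)] The number $z_0$ is quadratic, and up to scale the weights of $X$ lie in $\Q(z_0)$.
\item[\rm(iii)] $X$ is principal.
\end{itemize}
\end{thm}

Thus a target has no staircase if the ratios of its weights generate a number field of degree at least three. An example is the polydisk $P(1,\sqrt[3]2)$. For Hirzebruch surfaces we obtain the following strengthening of \cite[Theorem 1.2.3]{MPW}.

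\begin{corollary}\label{cor:Hb}
If $H_b$ has a non-principal staircase in the sense of \cite{MMW,MPW}, then both $b$ and the accumulation point are transcendental. Hence the algebraic values of $b$ with a staircase are exactly $1/3$ and the principal values listed in \cite{MMW}.
\end{corollary}

\subsection{Proofs of Theorem \ref{thm:acc} and Corollary \ref{cor:Hb}}

Theorem \ref{thm:acc} combines a geometric statement with a Diophantine one. For a primitive $v\in\Z^2$, let $T_v\in\SL_2(\Z)$ be the shear $T_v(u)=u-\det(v,u)\,v$. We say that $g\in\SL_2(\Z)$ \textbf{factors along} a real number $z$ if there are $n\ge0$ and $C>0$ with the following property: for every $R$ there are primitive vectors $v_i=(p_i,q_i)$ such that
\begin{equation}\label{eq:factor}
g=T_{v_1}\cdots T_{v_n},\qquad q_i\ge R,\qquad |p_i-zq_i|\le C/q_i .
\end{equation}
In Section \ref{ss:tuples} we attach a \textbf{monodromy} $M\in\SL_2(\Z)$ to each unobstructed target with $z_0$ irrational.

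\begin{thm}\label{thm:geom}
Let $X$ be unobstructed, with $z_0$ irrational.
\begin{itemize}
\item[\rm(i)] The matrix $M^{-1}$ factors along $z_0$.
\item[\rm(ii)] If $M=\pm I$, then $X$ has no infinite staircase.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:dioph}
If $g\in\SL_2(\Z)$ factors along a real algebraic number of degree at least three, then $g=\pm I$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Suppose $X$ has a staircase and $z_0$ is algebraic of degree at least three. Theorems \ref{thm:geom}(i) and \ref{thm:dioph} give $M=\pm I$. This contradicts Theorem \ref{thm:geom}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hb}]
By \cite[Theorem 1.2.1 and Section 3.2]{MPW}, a non-principal accumulation point is neither rational nor quadratic. By Theorem \ref{thm:acc} it is transcendental. It is algebraic over $\Q(b)$ by \eqref{eq:unob}, so $b$ is transcendental as well. The remaining staircases occur at $b=1/3$ and at the principal values, which are algebraic \cite[Sections 1.2 and 2]{MPW}.
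\end{proof}

The factorizations \eqref{eq:factor} take the place, for a general target, of the generating triples of \cite{MMW}. Casals and Vianna \cite{CV}, the authors of \cite{CHMP}, and Magill \cite{M1} construct embeddings from sequences of almost toric diagrams; see \cite{M2,M3} for recent developments. We start from the embedding and recover the algebraic counterpart of such diagrams, namely toric models in the sense of Gross, Hacking and Keel \cite{GHK}. The idea of placing the ellipsoid at the node of an anticanonical curve is taken from McDuff and Siegel \cite{McS}.

Theorem \ref{thm:dioph} is inspired by the work of Adamczewski and Bugeaud \cite{AB,B}, who use the Subspace Theorem to exclude long repetitions and palindromes from continued fractions of algebraic numbers. We prove the version we need directly, with no assumption on the growth of the partial quotients.

\subsection{Future directions}

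Our arguments do not exclude rational accumulation points, whose existence is asked about in \cite[Section 1.4]{CGMM}. They also do not decide whether a staircase with transcendental weights can accumulate at a quadratic irrational. Finally, the Subspace Theorem is ineffective. When our results show that an algebraic target is obstructed at $z_0$, they give no bound on the degree of an obstructing class, and it would be interesting to have one.

\subsection{Outline of the paper}

Section \ref{s:tuples} constructs the monodromy and proves Theorem \ref{thm:geom}(i). Section \ref{s:trivial} proves Theorem \ref{thm:geom}(ii). Section \ref{s:dioph}, which is independent of the others, proves Theorem \ref{thm:dioph}. Theorem \ref{thm:alg} is proved in Section \ref{s:principal}. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on the data held fixed in the argument.

\section{Which classes lie near the accumulation point?}\label{s:tuples}

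\subsection{Review of exceptional classes and anticanonical pairs}\label{ss:review}

Given $x,y\ge0$, put $(x_0,y_0)=(x,y)$ and $w_{j+1}=\min(x_j,y_j)$, and set
\[
(x_{j+1},y_{j+1})=\begin{cases}(x_j,\,y_j-x_j)&\text{if }x_j\le y_j,\\ (x_j-y_j,\,y_j)&\text{otherwise.}\end{cases}
\]
The nonincreasing sequence $w_i=w_i(x,y)$ is the \textbf{weight expansion}. It satisfies $\sum_{i>j}w_i^2=x_jy_j$.

Let $e_1,e_2,\dots$ be the classes of further blowups of $S$. An \textbf{exceptional class} is the class of a symplectic $(-1)$-sphere in a finite blowup, for the standard canonical class. The set of exceptional classes is invariant under permutations of the $e_i$. On a complex blowup, it contains the classes of all $(-1)$-curves, and each of its elements is effective by Riemann--Roch. We use the embedding criterion of McDuff \cite{Mc} and Cristofaro-Gardiner \cite{CG}, reviewed in \cite[Section 2]{CHMP}: the inequality $c_X(y/x)\le1/x$ holds if and only if
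\begin{equation}\label{eq:crit}
xy\le\al^2\quad\text{and}\quad\Big(\al-\sum_iw_i(x,y)\,e_i\Big)\cdot E\ge0\ \text{ for every exceptional class }E .
\end{equation}

By the Hodge index theorem, if $N^2>0$ then $N^\perp$ is negative definite. In particular, only finitely many integral classes have square at least $-1$ and bounded pairing with $N$.

A \textbf{pair} $(Y,D)$ is a smooth rational projective surface with an anticanonical curve $D$, the \textbf{boundary}, which is a nodal rational curve or a cycle of smooth rational curves. We use the following standard facts \cite{F,GHK}. Blowing up a node of $D$, and adding the exceptional curve to the boundary, gives a pair. A sequence of such blowups is a \textbf{toric blowup}. Contracting any $(-1)$-curve also gives a pair. The Euler characteristic $\chi(Y\setminus D)$ is nonnegative. It is unchanged by toric blowups, and it drops by one when a $(-1)$-curve not contained in $D$ is contracted.

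Call a pair \textbf{generic} if every curve meets $D$. The operations above preserve this property. By adjunction, on a generic pair every irreducible curve of negative square is either a component of $D$ or a $(-1)$-curve meeting $D$ transversally at one smooth point.

\subsection{Blowing up the node of a cubic}\label{ss:cubic}

Realize $S$ as the blowup of the plane at $k$ very general points of a nodal cubic, and let $D$ be the strict transform of the cubic. No nonzero class in $K^\perp$ restricts trivially to $\mathrm{Pic}^0(D)=\C^*$, so $(S,D)$ is generic.

Near its node, $D$ is the union of the coordinate axes in $\C^2$. The boundary components $D_v$ of toric blowups of $S$ are therefore indexed by the primitive vectors $v\in\Z^2_{\ge0}$. The vectors $(1,0)$ and $(0,1)$ both index $D$, and blowing up the node between $D_u$ and $D_{u'}$ creates $D_{u+u'}$. We identify each cohomology class with its pullbacks.

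Let $X$ be unobstructed, with $x,y$ as in \eqref{eq:unob}. Unless stated otherwise, $z_0$ is irrational. Put $Y_0=S$, $u_0=(1,0)$ and $u_0'=(0,1)$. Let $Y_{j+1}$ be the blowup of $Y_j$ at the \textbf{active node}, between $D_{u_j}$ and $D_{u_j'}$, with exceptional class $e_{j+1}$. Set
\[
(u_{j+1},u'_{j+1})=\begin{cases}(u_j,\,u_j+u_j')&\text{if }x_j\le y_j,\\(u_j+u_j',\,u_j')&\text{otherwise.}\end{cases}
\]
Then $\det(u_j,u_j')=1$ and
\begin{equation}\label{eq:zeta}
y_ju_j+x_ju_j'=(y,x).
\end{equation}
The \textbf{active cones} spanned by $u_j,u_j'$ shrink to the ray through $(z_0,1)$. Define
\[
N_j:=\al-\sum_{i\le j}w_ie_i,\qquad
\rho_j(v):=\begin{cases}\min(x_jp,\,y_jq)&\text{if }v=pu_j+qu_j'\text{ with }p,q\ge0,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:N}
\begin{itemize}
\item[\rm(i)] For $j\ge1$ we have $N_j\cdot D_{u_j}=y_j$ and $N_j\cdot D_{u_j'}=x_j$, and $N_j$ vanishes on the other boundary components of $Y_j$. Moreover $N_j^2=x_jy_j$.
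\item[\rm(ii)] On any toric blowup of $Y_j$, the coefficient of $D_v$ in the divisor $\sum_{i\le j}w_ie_i$ is $\rho_0(v)-\rho_j(v)$.
\item[\rm(iii)] $N_j$ is nef.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by induction from $\al\cdot D=x+y$ and $\al^2=xy$. Each blowup subtracts $w_{j+1}$ from the areas of the two branches at the active node and creates a component of area $w_{j+1}$.

For (ii), the coefficient of $D_v$ in $e_{j+1}$ is $\min(p,q)$ if $v=pu_j+qu_j'$ lies in the active cone, and is zero otherwise. So it suffices to check that $\rho_j(v)=w_{j+1}\min(p,q)+\rho_{j+1}(v)$ in that cone. Say $x_j\le y_j$. If $p\le q$, both sides equal $x_jp$. If $p\ge q$, the identity reads $\min(x_jp,y_jq)=x_jq+\min\big(x_j(p-q),(y_j-x_j)q\big)$.

For (iii), $N_j$ is nonnegative on boundary components by (i), and on $(-1)$-curves by \eqref{eq:crit}. All other irreducible curves have nonnegative square. Since $N_j^2\ge0$ and $N_j\cdot L>0$, the Hodge index theorem shows that $N_j$ is nonnegative on them.
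\end{proof}

An \textbf{interior curve} is a curve $E\ne D$ in $S$ whose strict transform in some toric blowup is a $(-1)$-curve. We compute intersections with $E$ on such a blowup. There $E$ meets a single component $D_v$, and we call $v=(p,q)$ its \textbf{center}. If $A$ is the class of $E$ in $S$, then $(A;p,q)$ is perfect, and
\[
A^2=pq-1,\qquad -K\cdot A=p+q .
\]
The \textbf{degree} and \textbf{slack} of a perfect class, or of an interior curve, are
\[
d:=\al\cdot A,\qquad\sigma:=\al\cdot A-\min(xp,yq).
\]
Any perfect class determines an exceptional class $E$ on a toric blowup containing $D_v$, which has intersection one with $D_v$ and zero with the other boundary components. Lemma \ref{lem:N}(ii) gives
\begin{equation}\label{eq:slack}
N_j\cdot E=\sigma+\rho_j(v).
\end{equation}
For large $j$ we have $\rho_j(v)=0$. As $N_j$ is nef and $E$ is effective, it follows that $\sigma\ge0$. This is the inequality stated in the introduction. An interior curve is \textbf{binding} if $\sigma=0$.

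\begin{lemma}\label{lem:binding}
There are finitely many binding curves. For large $j$ they are disjoint $(-1)$-curves on $Y_j$, orthogonal to $N_j$.
\end{lemma}

\begin{proof}
Let $E$ be binding, and take $j$ with $\rho_j(v)=0$. On a toric blowup of $Y_j$, with further exceptional classes $e'_l$, write
\[
E=A-\sum_{i\le j}m_ie_i-\sum_lm_l'e_l',\qquad m_l'\ge0 .
\]
Renaming $e_l'$ as $e_{j+l}$ and applying \eqref{eq:crit}, we get $0=N_j\cdot E\ge\sum_lm_l'w_{j+l}$. So all $m_l'$ vanish, and $E$ is already a $(-1)$-curve on $Y_j$.

For large $j$, two distinct binding curves lie in the negative definite space $N_j^\perp$, so they are disjoint. Any finite set of them can therefore be contracted. Hence there are at most $\chi(S\setminus D)$ of them.
\end{proof}

Fix $j_0$ so large that Lemma \ref{lem:binding} holds for $j\ge j_0$, and that the closed active cone at level $j_0$ contains no coordinate axis and no center of a binding curve. For $j\ge j_0$, let $Z_j$ be the generic pair obtained from $Y_j$ by contracting the binding curves. The class $N_j$ descends to $Z_j$, where parts (i) and (iii) of Lemma \ref{lem:N} still hold. We write $Z=Z_{j_0}$.

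\subsection{Generating tuples and the monodromy}\label{ss:tuples}

Let $n=\chi(Z\setminus D)$, where $D$ now denotes the boundary of $Z$. A \textbf{generating tuple} is a set of disjoint non-boundary $(-1)$-curves on a toric blowup of $Z$, whose contraction is a toric surface with its toric boundary. It has $n$ members. They avoid the images of the binding curves, since a generic pair has no non-boundary curve of square less than $-1$. So they are interior curves which are not binding.

Generating tuples always exist \cite[Proposition 1.3]{GHK}. We need ones whose members have small area. Call $j\ge j_0$ \textbf{good} if $1/2<x_j/y_j<2$. There are infinitely many good $j$, because the subtractive algorithm passes through this range each time the order of $x_j$ and $y_j$ is about to change.

\begin{prop}\label{prop:tuple}
For each good $j$ there is a generating tuple whose members satisfy $N_j\cdot E\le6w_{j+1}$.
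\end{prop}

\begin{proof}
Write $N=N_j$ and $w=w_{j+1}$, and work on $Z_j$. By Lemma \ref{lem:N} and goodness,
\begin{equation}\label{eq:size}
w^2\le N^2\le2w^2,\qquad \frac{N^2}{N\cdot D}=\frac{x_jy_j}{x_j+y_j}\le w .
\end{equation}

\textbf{Step 1: a small minimal model.} We run the minimal model program with scaling. Increase $t$ from zero for as long as $N+tK_{Z_j}$ is nef. By the cone theorem \cite[Theorem 1.24]{KM} and the finiteness noted in Section \ref{ss:review}, at the last such $t$ this class vanishes on a $K$-negative extremal curve. If it is a $(-1)$-curve, contract it and continue to increase $t$ on the new surface. The process ends at some $t=\tau$, on a surface $W$ which is either the plane or a Hirzebruch surface $\mathbb F_m$. We then have
\begin{equation}\label{eq:mmp}
N+\tau K_{Z_j}=\lambda F+\sum_i(\tau-t_i)G_i .
\end{equation}
Here $G_i$ is the total transform of the curve contracted at time $t_i\le\tau$, $F$ is the fiber class, and $\lambda\ge0$. For the plane, the term $\lambda F$ is absent.

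Pairing \eqref{eq:mmp} with the nef class $N$ gives $N^2\ge\tau\,N\cdot D+\lambda\,N\cdot F$. So $\tau\le w$. The class $F-e_{j+1}$ is effective on $Z_{j+1}$ and $N_{j+1}$ is nef, so $N\cdot F\ge w$. Hence $\lambda\le2w$. For a class $B$ pulled back from $W$, equation \eqref{eq:mmp} gives
\begin{equation}\label{eq:area}
N\cdot B=-\tau K_W\cdot B+\lambda\,F\cdot B .
\end{equation}

\textbf{Step 2: a ruling with two boundary sections.} We claim that some toric blowup of $Z_j$ has a ruling, with fiber class $F'$, such that $N\cdot F'\le6w$ and two boundary components are sections.

Suppose $W=\mathbb F_m$ with $m\ge2$. By genericity the negative section is a boundary component. The boundary has intersection two with $F$, so one other component is a section. We take $F'=F$, for which $N\cdot F=2\tau$.

In the other cases, a toric blowup of $W$ maps to the plane, and the class $H$ of a line satisfies $N\cdot H\le6w$. Indeed, \eqref{eq:area} gives $N\cdot H=3\tau$ for the plane and $N\cdot H=3\tau+\lambda$ for $\mathbb F_1$. For $\mathbb F_0$ we blow up a node and take $H=F_1+F_2-e$, where $F_1,F_2$ are the two rulings and $e$ is the exceptional class, so that $N\cdot H\le4\tau+\lambda$. Now blow up a node of the boundary in the plane, with exceptional class $e'$, and take $F'=H-e'$. The new boundary component is a section, and hence so is one other. All these blowups lift to a toric blowup of $Z_j$. This proves the claim.

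\textbf{Step 3: the tuple.} After a further toric blowup, the two sections are joined in the boundary by two nonempty chains. Each chain lies in a fiber, and these two fibers are distinct because a section meets each fiber once. Every non-boundary component of a singular fiber is a $(-1)$-curve. Contract such components one at a time until none remains. The contracted curves are disjoint on the original surface, since otherwise one of them would have square less than $-1$ there.

The resulting surface is ruled. Its boundary consists of two disjoint sections and two entire fibers, and all other fibers are smooth. It is therefore toric. Each contracted curve lies in a fiber, so it satisfies $N\cdot E\le N\cdot F'\le6w$.
\end{proof}

Choose one such tuple $\mathcal T_j$ for each good $j$.

\begin{lemma}\label{lem:est}
As $j\to\infty$ through good values, the least degree of a member of $\mathcal T_j$ tends to infinity. For large $j$, every member satisfies
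\[
\sigma\lesssim1/d,\qquad|xp-yq|\lesssim1/d,\qquad d\lesssim q\lesssim d .
\]
\end{lemma}

\begin{proof}
Write $N=N_j$ and $w=w_{j+1}$. By \eqref{eq:slack} we have $0<\sigma\le6w$. Only finitely many perfect classes have bounded degree, and $w\to0$. This gives the first claim.

Put $t=N\cdot E/\sqrt{N^2}$, so that $t\le6$ by \eqref{eq:size}. Decompose $\al$ and $E$ along $N$ and $N^\perp$, and apply the Cauchy--Schwarz inequality in $N^\perp$. Since $\al^2>0$, $E^2=-1$ and $\al\cdot N=\al^2$, we get
\[
d=\al\cdot E\le\frac{\al\cdot N}{\sqrt{N^2}}\Big(t+\sqrt{1+t^2}\Big)\le\frac{13\,\al^2}{w}.
\]
Thus $\sigma d\lesssim1$.

Now put $m=\min(xp,yq)=d-\sigma$. The Hodge index theorem on $S$ gives $d^2\ge\al^2A^2=xy(pq-1)$. Since $xp\cdot yq=m(m+|xp-yq|)$, this means
\[
m\,|xp-yq|\le d^2-m^2+xy\le2d\sigma+xy\lesssim1 .
\]
The remaining estimates follow.
\end{proof}

Label the boundary components of $Z$ cyclically as $B_0,\dots,B_{r-1}$, with indices modulo $r$, so that $B_0=D_{u_{j_0}}$ and $B_1=D_{u'_{j_0}}$ meet at the active node. Define vectors by
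\begin{equation}\label{eq:develop}
a_0=u_{j_0},\qquad a_1=u'_{j_0},\qquad a_{i+1}=-a_{i-1}-(B_i^2)\,a_i .
\end{equation}
The \textbf{monodromy} is the matrix $M\in\SL_2(\Z)$ with $Ma_i=a_{i+r}$ for all $i$. This is the usual monodromy of the pair \cite{GHK}. A toric blowup inserts sums of consecutive vectors into the sequence, so it does not change $M$. The monodromy of a toric pair is the identity.

\begin{proof}[Proof of Theorem \ref{thm:geom}(i)]
By Lemma \ref{lem:est}, for large good $j$ the centers $v_1,\dots,v_n$ of $\mathcal T_j$ lie in the open active cone of level $j_0$. List them counterclockwise. On the toric blowup carrying $\mathcal T_j$, the sequence \eqref{eq:develop} assigns the vector $v_i$ to the component $D_{v_i}$.

Contracting a curve that meets $D_v$ raises $D_v^2$ by one. This applies $T_v$ to the vectors that follow $v$ in one circuit of the boundary. Contract the members of $\mathcal T_j$ in the order $v_n,\dots,v_1$. The result is toric, so $T_{v_1}\cdots T_{v_n}M=I$. The inequalities in \eqref{eq:factor} follow from Lemma \ref{lem:est}.
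\end{proof}

\section{There is no staircase when the monodromy is $\pm I$}\label{s:trivial}

Throughout this section $M=\pm I$ and $j=j_0$. We will show that near $(x,y)$ the criterion \eqref{eq:crit} reduces to finitely many linear inequalities.

\subsection{A model with two boundary components}

\begin{lemma}\label{lem:bigon}
The chain $B_2,\dots,B_{r-1}$ can be contracted, giving a pair $Z'$ with boundary $C+C'$, where $C$ and $C'$ are the images of $B_0$ and $B_1$. We have
\[
C^2=C'^2=0,\qquad C\cdot C'=2,\qquad N_j=\tfrac12(x_jC+y_jC').
\]
\end{lemma}

\begin{proof}
The chain is orthogonal to $N_j$, so it is negative definite. Contract $(-1)$-curves in it until the $l\ge0$ remaining components have square at most $-2$, and relabel the boundary. The recursion \eqref{eq:develop} then gives $\det(a_1,a_r)\ge l+1$. On the other hand $a_r=\pm a_0$, so this determinant is $\mp1$. Hence $l=0$ and $M=-I$. Now $a_2=-a_0$ and $a_3=-a_1$, which says that $C^2=C'^2=0$.

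By Lemma \ref{lem:N}(i), the class $N_j-\frac12(x_jC+y_jC')$ is orthogonal to $C$ and $C'$ and has square zero. Since $(C+C')^2>0$, it vanishes.
\end{proof}

Let $G_1,\dots,G_h$ be the total transforms of the curves contracted by $Y_j\to Z'$. They are pairwise orthogonal exceptional classes, and they are orthogonal to $N_j$. This morphism is an isomorphism near the active node.

\subsection{Proof of Theorem \ref{thm:geom}(ii)}

Let $(x',y')$ be close to $(x,y)$, and put $\Delta=(x-x',y-y')$ and $\delta=|\Delta|$. The first $j$ steps of the subtractive algorithm make the same choices for $(x',y')$ as for $(x,y)$. We denote its output by $w_i',x_i',y_i'$, and put
\[
N'=\al-\sum_{i\le j}w_i'e_i,\qquad\Omega=N'-\sum_{i>j}w_i'e_i,\qquad\mu_l=N'\cdot G_l .
\]
The $\mu_l$ are integral linear forms in $\Delta$. Let $\mathcal K$ be the cone on which all of them are nonnegative.

\medskip\noindent\textbf{Claim:} For small $\delta$, the pair $(x',y')$ satisfies \eqref{eq:crit} if and only if $\Delta\in\mathcal K$.\medskip

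The Claim proves the theorem. Indeed, $c_X$ is continuous, so for $z$ near $z_0$ the point $(1,z)/c_X(z)$ lies on one of the two rays bounding the cone $(x,y)-\mathcal K$. Hence $c_X$ is affine on each side of $z_0$, and its nonsmooth points do not accumulate there.

The condition $\Delta\in\mathcal K$ is necessary because the $G_l$ are exceptional. We prove that it is sufficient. Let $0\ne\Delta\in\mathcal K$.

\textbf{Step 1: decomposing $\Omega$.} The class $N'-N_j$ is a combination of boundary components. So the pushforward of $N'$ to $Z'$ is a combination of $C$ and $C'$, and we can write
\[
N'=\tfrac12\big((x_j'+\xi)C+(y_j'+\eta)C'\big)-\sum_l\mu_lG_l .
\]
The strict transforms of $C'$ and $C$ in $Y_j$ are exceptional over $S$, so their $N'$-areas depend only on the $w_i'$, and equal $x_j'$ and $y_j'$. It follows that $\xi$ and $\eta$ are nonnegative integral combinations of the $\mu_l$. In particular they are rational linear forms in $\Delta$, and are nonnegative on $\mathcal K$. Next,
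\begin{equation}\label{eq:vol}
xy-x'y'=\Omega^2=y_j'\xi+x_j'\eta+\xi\eta-\sum_l\mu_l^2 .
\end{equation}
The linear part of the left side has a kernel of irrational slope. A common zero of $\xi$ and $\eta$ lies in this kernel, and their common zeros form a rational subspace. So their only common zero is $\Delta=0$. Hence $\xi+\eta\gtrsim\delta$ on $\mathcal K$, and $\Omega^2\gtrsim\delta$ for small $\delta$. This gives the volume condition in \eqref{eq:crit}.

Write $\Omega=P-\sum_l\mu_lG_l$, where
\[
P=\nu+\tfrac12(\xi C+\eta C'),\qquad\nu=\tfrac12(x_j'C+y_j'C')-\sum_{i>j}w_i'e_i .
\]
Each finite truncation of $\nu$ is nef on the toric blowup of $Z'$ determined by $(x_j',y_j')$. To see this, apply the calculations of Lemma \ref{lem:N}(i) and (ii). The truncation is nonnegative on boundary components. It is also an effective boundary divisor, because $\frac12(x_j'p+y_j'q)\ge\min(x_j'p,y_j'q)$. The classes $C$ and $C'$ are nef too. So $\nu$, $C$ and $C'$ are nonnegative on all exceptional classes.

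\textbf{Step 2: excluding other obstructions.} Suppose that $\Omega\cdot E<0$ for an exceptional class $E$. Write $E=E'-\sum m_lG_l$, with $E'$ orthogonal to all $G_l$, and let $|m|$ be the Euclidean norm of $(m_l)$. Then
\[
0\le P\cdot E'<\sum_lm_l\mu_l\lesssim\delta|m|,\qquad E'^2=|m|^2-1 .
\]
In particular $m\ne0$. The Hodge index theorem gives $(P\cdot E')^2\ge P^2E'^2$, and $P^2\ge\Omega^2\gtrsim\delta$. For small $\delta$ this forces $|m|=1$. So $E'^2=0$ and $P\cdot E'\lesssim\delta$.

Put $s=C'\cdot E'$ and $t=C\cdot E'$, which are nonnegative integers. From $P\cdot E'\lesssim\delta$ and $\xi+\eta\gtrsim\delta$ we get
\[
\nu\cdot E'\lesssim\delta,\qquad\min(s,t)\lesssim1 .
\]
Write $E'=A'-\sum_{i>j}n_ie_i$ with $A'\in H^2(Z')$. The orthogonal complement of $C,C'$ is negative definite, so $\sum n_i^2=A'^2\le st$. By the Cauchy--Schwarz inequality,
\[
\nu\cdot E'=\tfrac12(x_j't+y_j's)-\sum_{i>j}n_iw_i'\ \ge\ \tfrac12\Big(\sqrt{x_j't}-\sqrt{y_j's}\Big)^2 .
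\]
Hence both $s$ and $t$ are bounded, and so is the number of nonzero $n_i$.

The weight expansion of $(x_j,y_j)$ is infinite. So there is $\theta<1$ such that, for small $\delta$, the squares of this bounded number of weights $w_i'$, $i>j$, sum to at most $\theta^2x_j'y_j'$. Then $\sum n_iw_i'\le\theta\sqrt{st\,x_j'y_j'}$, and
\[
\tfrac12(1-\theta)(x_j't+y_j's)\le\nu\cdot E'\lesssim\delta .
\]
For small $\delta$ we conclude that $s=t=0$. Together with $E'^2=0$, this gives $E'=0$. So $E$ is one of the $G_l$, and $\Omega\cdot E=\mu_l\ge0$. This contradiction proves the Claim.\qed

\section{Only $\pm I$ factors along an algebraic number of higher degree}\label{s:dioph}

We use two classical results; see \cite{S}.

\medskip\noindent\textbf{Roth's theorem.} \emph{If $z$ is a real algebraic irrational and $\eps>0$, then $|q|\,|qz-p|\gtrsim|q|^{-\eps}$ for all integers $p$ and $q\ne0$.}

\medskip\noindent\textbf{Subspace Theorem.} \emph{Let $L_1,\dots,L_r$ be linearly independent linear forms in $r$ variables with real algebraic coefficients, and let $\eps>0$. Then the nonzero $\xi\in\Z^r$ with $|L_1(\xi)\cdots L_r(\xi)|\lesssim|\xi|^{-\eps}$ lie in finitely many proper rational subspaces.}\medskip

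Fix a real algebraic number $z$ of degree at least three. Its stabilizer in $\SL_2(\Z)$ is $\{\pm I\}$. Define $P_t\in\SL_2(\R)$ by
\[
P_t(p,q)=\big(e^{-t}q,\ e^t(qz-p)\big).
\]
The points $\gamma(t)=P_t^{-1}\cdot\sqrt{-1}$ of the upper half-plane trace a geodesic at speed two, and
\[
\operatorname{dist}\big(\gamma(u),g\gamma(t)\big)=2\log\|P_ugP_t^{-1}\| .
\]
The following lemma says that a long initial segment of $\gamma$ cannot stay close to one of its translates for a definite fraction of its length. It is proved in Section \ref{ss:aux}.

\subsection{Proof of Theorem \ref{thm:dioph}}

\begin{lemma}\label{lem:overlap}
Let $C,\eta>0$. The following holds for all sufficiently large $s$. If $g\in\SL_2(\Z)$ and $t_1,t_2,u_1,u_2\in[0,s]$ satisfy
\[
t_2-t_1\ge\eta s,\qquad\operatorname{dist}\big(\gamma(u_i),g\gamma(t_i)\big)\le C\quad(i=1,2),
\]
then $g=\pm I$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
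Consider a factorization $\pm g=T_{v_1}\cdots T_{v_n}$ satisfying the inequalities in \eqref{eq:factor}, with $n\ge1$. We show that if $R$ is large, then some nonempty block of consecutive factors has product $\pm I$. Deleting the block leaves a shorter factorization of the same kind. Repeating this, we reach the empty product, and so $g=\pm I$.

Put $s_i=\log q_i$ for $1\le i\le n$, and put $s_0=s_{n+1}=0$ and $s=\max s_i$. The vector $P_{s_i}v_i$ is bounded, so $P_{s_i}T_{v_i}P_{s_i}^{-1}$ is bounded. Thus $T_{v_i}$ moves $\gamma(s_i)$ a bounded distance.

Let $h_i=T_{v_1}\cdots T_{v_i}$, with $h_0=I$. For $0\le i\le n$, let $\Gamma_i$ be the geodesic segment from $h_i\gamma(s_i)$ to $h_i\gamma(s_{i+1})$. The end of $\Gamma_{i-1}$ is at bounded distance from the start of $\Gamma_i$. The end $g\gamma(0)$ of $\Gamma_n$ is at bounded distance from the start $\gamma(0)$ of $\Gamma_0$. So the $\Gamma_i$, joined by segments of bounded length, form a closed polygon with $2n+2$ sides. Since hyperbolic triangles are uniformly thin, each $\Gamma_i$ lies within a distance $C'$ of the union of the others, where $C'$ does not depend on $R$.

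Choose $i$ with $|s_{i+1}-s_i|\ge s/(n+1)$. For some $l\ne i$, the set of parameters $t$ for which the point $h_i\gamma(t)$ of $\Gamma_i$ is within $C'$ of $\Gamma_l$ has measure at least $s/(n+1)^2$. Lemma \ref{lem:overlap}, applied to the two extreme parameters in this set, gives $h_l^{-1}h_i=\pm I$. This is the required block.
\end{proof}

\subsection{Auxiliary results}\label{ss:aux}

\begin{lemma}\label{lem:roth}
Fix $\eps>0$. For every nonzero integer $2\times2$ matrix $h$ and all $t,u\in[0,s]$, we have $\|P_uhP_t^{-1}\|\gtrsim e^{-2\eps s}$.
\end{lemma}

\begin{proof}
We first show that nonzero vectors $P_t(p,q)$ of the lattice $P_t\Z^2$ have length $\gtrsim e^{-\eps s}$. If $q=0$ or $|q|\ge e^t$, the length is at least one. Otherwise the product of the two coordinates has absolute value $\gtrsim e^{-2\eps s}$, by Roth's theorem.

The lattice has covolume one, so it has a basis of vectors of length $\lesssim e^{\eps s}$. The matrix $P_uhP_t^{-1}$ sends one of them to a nonzero vector of $P_u\Z^2$, which has length $\gtrsim e^{-\eps s}$.
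\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Suppose there is a sequence of counterexamples $g\ne\pm I$ with $s\to\infty$. For a matrix $h$, let $L_{ab}(h)$ be the $(a,b)$ entry of $P_0hP_0^{-1}$. These are four independent linear forms with algebraic coefficients. The $(a,b)$ entry of $P_uhP_t^{-1}$ is $L_{ab}(h)/\beta_{ab}(t,u)$, where
\[
\beta_{21}=e^{-u-t},\qquad\beta_{11}=e^{u-t},\qquad\beta_{22}=e^{t-u},\qquad\beta_{12}=e^{u+t}.
\]
By hypothesis $|L_{ab}(g)|\lesssim\beta_{ab}(t_i,u_i)$ for $i=1,2$. In particular $\|g\|\lesssim e^{2s}$.

From now on, evaluate the $\beta_{ab}$ at $t=(t_1+t_2)/2$ and $u=(u_1+u_2)/2$. Taking geometric means gives $|L_{ab}(g)|\lesssim\beta_{ab}$. As $g$ is an isometry, $|u_2-u_1|=t_2-t_1+O(1)$. After passing to a subsequence, the bounds at the endpoints give one of two improvements:
\begin{itemize}
\item[(A)] if $u_2>u_1$, then $|L_{21}(g)|\lesssim e^{-\eta s}\beta_{21}$;
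\item[(B)] if $u_2<u_1$, then $|L_{11}(g)|\lesssim e^{-\eta s}\beta_{11}$ and $|L_{22}(g)|\lesssim e^{-\eta s}\beta_{22}$.
\end{itemize}

We have $L_{21}(g)\ne0$, because $g$ does not fix $z$. Also $|L_{21}(g)|\lesssim e^{-t_2}\to0$. So infinitely many distinct matrices $g$ occur. Let $V$ be a rational subspace of least dimension containing infinitely many of them. Pass to a subsequence of distinct matrices in $V$ along which the order of $\beta_{11}$ and $\beta_{22}$ is constant.

Go through the four forms in increasing order of $\beta_{ab}$, beginning with $L_{21}$ and ending with $L_{12}$. Keep a form if its restriction to $V$ is not in the span of the restrictions of the earlier ones. The kept forms give a basis of $V_\R^*$, and $L_{21}$ is among them.

At least one of $L_{11},L_{22}$ is kept. Otherwise $L_{11}$ is a fixed multiple of $L_{21}$ on $V$, and all the matrices $g$ send $z$ to the same point. This is impossible, since the stabilizer of $z$ is finite. So in both cases (A) and (B), a kept form satisfies the improved bound.

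On $V$, each discarded form is a combination of kept forms with smaller or equal $\beta_{ab}$. Hence, by Lemma \ref{lem:roth}, for a small constant $c>0$ the box
\[
\{h\in V_\R:\ |L_{ab}(h)|\le c\,e^{-2\eps s}\beta_{ab}\text{ for all kept forms}\}
\]
contains no nonzero integer matrix. Minkowski's convex body theorem gives $\prod_{\rm kept}\beta_{ab}\lesssim e^{8\eps s}$. Taking $\eps=\eta/16$, we obtain
\[
\prod_{\rm kept}|L_{ab}(g)|\lesssim e^{-\eta s/2}\lesssim\|g\|^{-\eta/4}.
\]
By the Subspace Theorem, infinitely many of the $g$ lie in a proper rational subspace of $V$. This contradicts the choice of $V$.
\end{proof}

\section{Staircases with algebraic weights are principal}\label{s:principal}

\subsection{Proof of Theorem \ref{thm:alg}}

The case of rational $z_0$ is Lemma \ref{lem:rational} below. Assume that $X$ has a staircase and $z_0$ is irrational. We keep the notation of Section \ref{s:tuples} and write $N=N_{j_0}$. By Theorem \ref{thm:geom} we have $M\ne\pm I$, and in particular the tuples $\mathcal T_j$ are nonempty. We need two lemmas, which are proved in Section \ref{ss:aux2}.

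\begin{lemma}\label{lem:boundary}
$X$ is principal if and only if $N$ is a real combination of the boundary components of $Z$.
\end{lemma}

\begin{lemma}\label{lem:plane}
Suppose the weights of $X$ are algebraic. Then there are $U,U'\in H^2(S;\Q)$ with $\al=yU+xU'$ such that, for all large good $j$, every member $(A;p,q)$ of $\mathcal T_j$ satisfies
\begin{equation}\label{eq:linear}
\al\cdot A=\al\cdot(pU+qU').
\end{equation}
\end{lemma}

Clearly (ii) implies (i).

\medskip\noindent\textbf{(i) implies (iii).} Scale $X$ so that its weights are algebraic. Take a large good $j$, and let $\widetilde Z$ be the toric blowup of $Z$ carrying $\mathcal T_j$. Let $\Sigma$ be the chain of boundary components of $\widetilde Z$ lying over the active node of $Z$. By Lemma \ref{lem:est}, all members of $\mathcal T_j$ meet the boundary in $\Sigma$.

The function $\rho_0-\rho_{j_0}$ is linear on the active cone of level $j_0$, by Lemma \ref{lem:N}(ii). So by \eqref{eq:slack} and \eqref{eq:linear}, there is a linear function $f$ such that $N\cdot E=f(v)$ for every $E\in\mathcal T_j$ with center $v$. The pullback of $f(a_0)B_0+f(a_1)B_1$ has coefficient $f(v)$ along each component $D_v$ of $\Sigma$. Therefore the class
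\[
N^\circ=N-f(a_0)B_0-f(a_1)B_1,
\]
pulled back to $\widetilde Z$, is orthogonal to the members of $\mathcal T_j$. Being a pullback, it is also orthogonal to the components of $\Sigma$.

Thus $N^\circ$ descends to the toric surface obtained by contracting $\mathcal T_j$. There it is a combination of boundary components, and we may arrange that two adjacent coefficients vanish. Choose those of $B_0$ and of its neighbor in $\Sigma$. Orthogonality to the components of $\Sigma$ then forces the coefficients along $\Sigma$ to vanish one after another. The other components miss the members of $\mathcal T_j$, so the same expression for $N^\circ$ holds on $\widetilde Z$. Pushing forward to $Z$ and applying Lemma \ref{lem:boundary}, we see that $X$ is principal.

\medskip\noindent\textbf{(iii) implies (ii).} Scale $X$ so that $x=1$, and write $j=j_0$. Then $y$, $x_j$, $y_j$ and all the $w_i$ lie in $\Q(z_0)$. By Lemma \ref{lem:boundary}, $N=\sum c_iB_i$, with indices modulo $r$. We have $N\cdot B_i=0$ for $2\le i\le r-1$. Comparing with \eqref{eq:develop}, we find a linear function $f$ with $c_i=f(a_i)$ for $1\le i\le r$. In particular $c_0=f(Ma_0)$. The equations $N\cdot B_1=x_j$ and $N\cdot B_0=y_j$ become
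\begin{equation}\label{eq:jump}
f(Ma_0)-f(a_0)=x_j,\qquad f(a_1)-f(Ma_1)=y_j .
\end{equation}
In particular $f\neq0$.

Let $\zeta=y_ja_0+x_ja_1$, which equals $(z_0,1)$ by \eqref{eq:zeta}. From
\[
x_jy_j=N^2=c_0y_j+c_1x_j=f(\zeta)+x_jy_j
\]
we get $f(\zeta)=0$. Then \eqref{eq:jump} gives $f(M\zeta)=0$. So $\zeta$ is an eigenvector of $M$. As $M\ne\pm I$, the number $z_0$ is quadratic.

The equation $f(\zeta)=0$ determines $f$ up to a scalar, and \eqref{eq:jump} shows that its coefficients lie in $\Q(z_0)$. Hence $N$ is defined over $\Q(z_0)$, and so is $\al=N+\sum_{i\le j}w_ie_i$.\qed

\begin{remark}\rm
Suppose the weights are rational and $z_0$ is irrational. Then $x$ and $y$ are irrational, so a binding class must have $pq=0$ and $\al\cdot A=0$. Theorem \ref{thm:alg} then says that a staircase requires $\al$ to be pulled back from a multiple of the anticanonical class of a blowdown of $S$. The degree of that blowdown is $(x+y)^2/xy>4$. These are the six cases of \cite[Theorem 1.19]{CHMP}, in agreement with \cite[Conjecture 1.23]{CHMP}. \er
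\end{remark}

\subsection{Auxiliary results}\label{ss:aux2}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
A binding perfect class $(A;p,q)$ gives an effective class on a toric blowup of $Y_j$, which is orthogonal to $N_j$ for large $j$. Since $N_j$ is nef with positive square, every irreducible component of a representative is orthogonal to $N_j$ and has negative square. So it is a boundary component or, by \eqref{eq:slack}, a binding curve. Pushing forward to $S$, we see that $A$ is a combination of $D=-K$ and the binding curves.

Therefore $X$ is principal exactly when $\al$ is a combination of $D$ and the binding curves. The kernel of the pushforward from $Y_{j_0}$ to $S$ is spanned by boundary components. So this holds exactly when $N$ is a combination of boundary components and binding curves on $Y_{j_0}$. That is equivalent to the stated condition on $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plane}]
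By \eqref{eq:unob}, $x$ and $y$ are algebraic. Let $\mathcal M\subset H^2(S;\Z)\oplus\Z^2$ be the infinite set of vectors $\xi=(A,p,q)$ coming from members of the tuples $\mathcal T_j$ with $j$ large. Put
\[
L_1=\al\cdot A-xp,\qquad L_2=\al\cdot A-yq,\qquad A^\perp=A-\frac{\al\cdot A}{\al^2}\,\al .
\]
On $\mathcal M$ we have $|L_1|,|L_2|\lesssim1/d$ by Lemma \ref{lem:est}. It follows that
\[
-(A^\perp)^2=\frac{d^2-xp\cdot yq}{xy}+1
\]
is bounded, so $A^\perp$ is bounded. The linear map $\xi\mapsto(L_1,L_2,A^\perp)$ has algebraic coefficients, and its kernel is spanned by $\xi_0=(\al,y,x)$. Thus $\mathcal M$ lies within a bounded distance of the line $\R\xi_0$, and $|\xi|$ is comparable to $d$.

Let $\mathcal M'$ be any infinite subset of $\mathcal M$. Let $V$ be a rational subspace of least dimension containing infinitely many elements of $\mathcal M'$. Then $\xi_0\in V_\R$. Suppose that $L_1$ and $L_2$ were independent on $V$. We could complete them to a basis of $V_\R^*$ using the form $q$ and some coordinates of $A^\perp$. The product of these forms is $\lesssim d^{-2}\cdot d$ on $\mathcal M$. The Subspace Theorem would then contradict the choice of $V$.

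So there is a nontrivial relation $c_1L_1+c_2L_2=0$ on $V$. We have $c_1+c_2\ne0$, because $xp\ne yq$ on $\mathcal M$. Hence $\al\cdot A$ is a linear function of $(p,q)$ on $V$. In particular, the subspace $V_0=V\cap\{p=q=0\}$ lies in $\al^\perp$, and so it is negative definite.

It follows that $\Pi=\{(A,p,q)\in V: A\perp V_0\}$ is a rational complement to $V_0$ in $V$, and that $\xi_0\in\Pi_\R$. The projection $(p,q)\colon\Pi\to\Q^2$ is injective. It is surjective because $y/x$ is irrational. So
\[
\Pi=\{(pU+qU',p,q)\}
\]
for some rational classes $U,U'$, and $\al=yU+xU'$. Since $V=\Pi\oplus V_0$, equation \eqref{eq:linear} holds on $V$.

Finally, $x$ and $y$ are linearly independent over $\Q$. So $U$ and $U'$ are determined by $\al$, and do not depend on $\mathcal M'$. Thus every infinite subset of $\mathcal M$ contains solutions of the single equation \eqref{eq:linear}. Hence only finitely many elements of $\mathcal M$ violate it, and by Lemma \ref{lem:est} these do not occur for large $j$.
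\end{proof}

\begin{lemma}\label{lem:rational}
If $X$ is unobstructed and $z_0$ is rational, then $\al$ is a multiple of a rational class.
\end{lemma}

\begin{proof}
Carry out the construction of Section \ref{ss:cubic} up to the last nonzero weight $w_j$. The proof of Lemma \ref{lem:N} shows that $N_j$ is nef, with $N_j^2=0$ and $-K_{Y_j}\cdot N_j=w_j>0$.

By the cone theorem, there are a $K$-negative extremal curve $B$ and a number $c>0$ such that $N_j-cB$ lies in the closed cone of curves. Pairing with $N_j$ gives $N_j\cdot B=0$. If $B$ is a $(-1)$-curve, contract it and repeat. We eventually find such a curve with $B^2\ge0$. By the Hodge index theorem, $N_j$ is a multiple of the pullback of its class. Pushing forward to $S$ proves the lemma.
\end{proof}

\begin{thebibliography}{CGMM}

\bibitem[AB]{AB} B. Adamczewski and Y. Bugeaud, \emph{On the complexity of algebraic numbers II. Continued fractions}, Acta Math. 195 (2005).

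\bibitem[BHM]{BHM} M. Bertozzi, T. Holm, E. Maw, D. McDuff, G. Mwakyoma, A. R. Pires and M. Weiler, \emph{Infinite staircases for Hirzebruch surfaces}, arXiv:2010.08567.

\bibitem[B]{B} Y. Bugeaud, \emph{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[CV]{CV} R. Casals and R. Vianna, \emph{Full ellipsoid embeddings and toric mutations}, arXiv:2004.13232.

\bibitem[CG]{CG} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019).

\bibitem[CHMP]{CHMP} D. Cristofaro-Gardiner, T. Holm, A. Mandini and A. R. Pires, \emph{On infinite staircases in toric symplectic four-manifolds}, arXiv:2004.13062.

\bibitem[CGMM]{CGMM} D. Cristofaro-Gardiner, N. Magill and D. McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

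\bibitem[F]{F} R. Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[M1]{M1} N. Magill, \emph{Unobstructed embeddings in Hirzebruch surfaces}, arXiv:2204.12460.

\bibitem[M2]{M2} N. Magill, \emph{Quadrilateral mutations and symplectic embeddings}, arXiv:2606.12729.

\bibitem[M3]{M3} N. Magill, \emph{Full fillings at the accumulation point and triangular limits of almost toric diagrams}, arXiv:2611.10270.

\bibitem[MM]{MM} N. Magill and D. McDuff, \emph{Staircase symmetries in Hirzebruch surfaces}, Algebr. Geom. Topol. 23 (2023).

\bibitem[MMW]{MMW} N. Magill, D. McDuff and M. Weiler, \emph{Staircase patterns in Hirzebruch surfaces}, Comment. Math. Helv. 99 (2024).

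\bibitem[MPW]{MPW} N. Magill, A. R. Pires and M. Weiler, \emph{A classification of infinite staircases for Hirzebruch surfaces}, arXiv:2308.08065.

\bibitem[Mc]{Mc} D. McDuff, \emph{Symplectic embeddings of 4-dimensional ellipsoids}, J. Topol. 2 (2009).

\bibitem[MS]{MS} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).

\bibitem[McS]{McS} D. McDuff and K. Siegel, \emph{Singular algebraic curves and infinite symplectic staircases}, arXiv:2404.14702.

\bibitem[S]{S} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Mathematics 785, Springer, 1980.

\bibitem[U]{U} M. Usher, \emph{Infinite staircases in the symplectic embedding problem for four-dimensional ellipsoids into polydisks}, Algebr. Geom. Topol. 19 (2019).

\end{thebibliography}

\end{document}
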